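# A switching proof of the rejection-sampling lower bound for bipartiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levi and Waingarten proved that non-adaptive testing of bipartiteness with rejection sampling queries costs $\widetilde\Omega(n^2)$. We give a one-page proof consisting of a change of variables and a union bound. It yields the optimal bound $\Omega(n^2)$, with no logarithmic loss. We also give short proofs of their three lower bounds for tolerant testing of Boolean functions.

## 1. Introduction

In the *rejection sampling model*, an algorithm accesses an unknown graph on $[n]$ by querying sets $L\subseteq[n]$. For each query, the oracle draws a fresh uniformly random edge $e$ and returns $e\cap L$. The *cost* of the queries $L_1,\dots,L_q$ is $\sum_t|L_t|$. An algorithm is *non-adaptive* if it chooses all its queries before seeing any answer. We charge a randomized algorithm only its expected cost.

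An *$\varepsilon$-tester for bipartiteness* must accept bipartite graphs, and reject graphs that need at least $\varepsilon n^2$ edge changes to become bipartite, each with probability at least $2/3$. The *advantage* of an algorithm between two input distributions is the absolute difference of its acceptance probabilities.

### Previous results

Levi and Waingarten [LW] introduced the model. Their main theorem (Theorem 1 there) says that, for some constant $\varepsilon>0$, every non-adaptive $\varepsilon$-tester has cost $\widetilde\Omega(n^2)$. Explicitly, they show that cost $n^2/\log^6 n$ cannot distinguish two disjoint cliques from a complete bipartite graph on a random balanced partition.

To my knowledge, theirs is the only previous proof. It occupies Section 6 and Appendix A of [LW], and compares the probabilities of individual outcomes using five events and three main lemmas. It needs bounds on component sizes, Chernoff bounds for negatively correlated variables, and estimates for ratios of binomial coefficients and for products of dependent likelihood factors.

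When every sample reveals both endpoints, $\Omega(n)$ sample lower bounds are known; see Goldreich and Ron [GR16, Theorem 4.6] and Fei [Fei]. These correspond to always querying $L=[n]$. They do not address partial answers, which are the main difficulty in [LW].

### What is new

**Theorem 1.** *Fix $0<\varepsilon<1/8$. For all sufficiently large $n$, every non-adaptive $\varepsilon$-tester for bipartiteness in the rejection sampling model has cost at least*
$$\frac16\binom{\lfloor n/2\rfloor}{2}=\Big(\frac1{48}-o(1)\Big)n^2 .$$

Section 2 contains the whole proof. It uses no concentration inequality, no likelihood estimate and no outside result.

The idea is as follows. In [LW], an empty or one-vertex answer leaks a little information, because $L$ may be split unevenly between the two hidden sides. Much of their proof bounds the sum of these leaks. We group the vertices into known pairs and put one vertex of each pair on each side. Every query lies in a union of pairs at most twice as large, and such a union is split exactly evenly. Its partial answers therefore leak nothing. The complete answers can then be explained equally well by either graph, unless they form an odd cycle on the pairs.

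The later sections recover the other headline results of [LW]. Section 3 treats their exact pair of distributions and shows that Theorem 1 is tight. Section 4 proves their three tolerant testing bounds.

### Credit

The cycle count in Step 3 below is essentially the one in [LW, Section 6.3.1]. It is the only part of their analysis that we keep. The principle that a bipartiteness tester learns little before it sees a cycle goes back to [GR02].

Our graphs are the two standard double covers of a clique, and our change of variables is *switching* of signed graphs [Zas]. Double covers with randomly swapped vertex names have been used for lower bounds in other models, for example by Yoshida [Yos, Section 4] for adjacency lists. The observation made here is that they remove the partial answers of rejection sampling from the analysis.

## 2. Proof of Theorem 1

Bits are added modulo 2. Let $m\ge2$ and $V=[m]\times\{0,1\}$. For $x\in\{0,1\}^m$ and $b\in\{0,1\}$, define the graph $G_{x,b}$ on $V$ by
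$$(i,\alpha)\sim(j,\beta)\quad\Longleftrightarrow\quad i\ne j\ \text{ and }\ \alpha+\beta=x_i+x_j+b .$$
Put $A_x=\{(i,x_i):i\in[m]\}$. Then $G_{x,0}$ consists of two disjoint $m$-cliques, on $A_x$ and on its complement. The graph $G_{x,1}$ is the complete bipartite graph between these two sets, minus the perfect matching $M=\{\{(i,0),(i,1)\}:i\in[m]\}$.

**Lemma 2.** *For uniformly random $x$, a non-adaptive algorithm of cost $C$ has advantage at most $2C/\binom m2$ between $G_{x,0}$ and $G_{x,1}$.*

*Proof.* The bound is linear in $C$, so we may fix the algorithm's coins, and hence its queries $L_1,\dots,L_q$. Put $\rho=C/\binom m2$. We may assume $\rho<1/2$. Let $S_t\subseteq[m]$ be the set of first coordinates of the vertices in $L_t$, so that $\sum_t|S_t|\le C$.

**Step 1: sample each edge in two stages.** To draw the $t$-th edge $\{(i_t,\alpha_t),(j_t,\beta_t)\}$, first choose distinct $i_t,j_t\in[m]$ uniformly. Then choose $(\alpha_t,\beta_t)$ uniformly among the two solutions of
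$$\alpha_t+\beta_t=x_{i_t}+x_{j_t}+b. \tag{1}$$
The first stage is independent of $x$ and $b$. In the second stage, each of $\alpha_t,\beta_t$ on its own is a uniform bit.

Call $t$ *exposed* if both $i_t$ and $j_t$ lie in $S_t$. Let $H$ be the graph on $[m]$ whose edges are the pairs $\{i_t,j_t\}$ with $t$ exposed. It is determined by the first stage.

**Step 2: if $H$ is bipartite, the answers reveal nothing about $b$.** Condition on all the pairs $(i_t,j_t)$, and suppose that $H$ has a proper 2-colouring $c\in\{0,1\}^m$. We claim that, for every fixed $x$, the answers have the same distribution for $G_{x,0}$ as for $G_{x+c,1}$. The answers are now independent, so it suffices to check each $t$.

- If $t$ is exposed, then $c_{i_t}+c_{j_t}=1$. So (1) is the same equation for $(x,0)$ as for $(x+c,1)$.
- If $t$ is not exposed, say $j_t\notin S_t$, then the answer is $\{(i_t,\alpha_t)\}\cap L_t$. In both graphs $\alpha_t$ is a uniform bit.

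This proves the claim. Since $x+c$ is uniform when $x$ is, the conditional advantage is zero. The overall advantage is therefore at most the probability that $H$ contains a cycle.

**Step 3: count cycles.** Suppose $H$ contains a cycle $v_1,\dots,v_\ell,v_{\ell+1}=v_1$. Then there are distinct $t_1,\dots,t_\ell$ with
$$v_s\in S_{t_s}\quad\text{and}\quad\{i_{t_s},j_{t_s}\}=\{v_s,v_{s+1}\}\qquad(1\le s\le\ell).$$
At most $C$ pairs $(t,v)$ satisfy $v\in S_t$, so there are at most $C^\ell$ candidate sequences $(t_s,v_s)_{s\le\ell}$. For each candidate, the $\ell$ equalities hold with probability $\binom m2^{-\ell}$. Hence
$$\Pr[H\text{ contains a cycle}]\le\sum_{\ell\ge3}\rho^\ell\le2\rho. \qquad\blacksquare$$

*Proof of Theorem 1.* Take $m=\lfloor n/2\rfloor$, and add an isolated vertex if $n$ is odd. Every $G_{x,1}$ is bipartite. Every bipartition of $G_{x,0}$ leaves at least
$$2\left(\binom m2-\frac{m^2}4\right)=\Big(\frac18-o(1)\Big)n^2$$
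edges uncut. So an $\varepsilon$-tester has advantage at least $1/3$, and Lemma 2 gives $C\ge\frac16\binom m2$. $\blacksquare$

## 3. The original distributions, and tightness

Let $n=2m$ and let $A\subseteq[n]$ be a uniformly random set of size $m$. Let $\mathcal G_1$ be the distribution of $K_A\cup K_{\bar A}$, and $\mathcal G_2$ that of $K_{A,\bar A}$. The following sharpens [LW, Lemmas 1.1 and 6.1].

**Corollary 3.** *A non-adaptive algorithm of cost $C$ has advantage at most $3C/\binom m2$ between $\mathcal G_1$ and $\mathcal G_2$.*

*Proof.* A uniformly random bijection $V\to[n]$ turns $G_{x,0}$ into $\mathcal G_1$ and $G_{x,1}\cup M$ into $\mathcal G_2$. Condition on this bijection and on the algorithm's coins.

To sample an edge of $G_{x,1}\cup M$, sample an edge of $G_{x,1}$ and, with probability $1/m$, replace it by a uniform edge of $M$. The $t$-th answer changes only if a replacement occurs and the old or the new edge meets $L_t$. Both $G_{x,1}$ and $M$ are regular, so each of these edges meets $L_t$ with probability at most $|L_t|/m$. Thus some answer changes with probability at most $2C/m^2\le C/\binom m2$. Add this to the bound of Lemma 2. $\blacksquare$

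The standard sampling tester shows that Theorem 1 is tight. Query $[n]$ a total of $\lceil n/\varepsilon\rceil$ times, and accept if the sampled edges form a bipartite graph. In an $\varepsilon$-far graph, each bipartition leaves at least a $2\varepsilon$ fraction of the edges uncut. Such a graph is accepted with probability at most $2^ne^{-2n}<1/3$. So the non-adaptive complexity is $\Theta(n^2)$ for every fixed $0<\varepsilon<1/8$.

## 4. The tolerant testing bounds

The distance between two Boolean functions on $\{0,1\}^n$ is the fraction of inputs on which they differ. An *$(\varepsilon_0,\varepsilon_1)$-tolerant tester* for a property accepts functions within distance $\varepsilon_0$ of it and rejects functions at distance more than $\varepsilon_1$, each with probability at least $2/3$. A function is *unate* if it is non-decreasing or non-increasing in each variable. It is a *$k$-junta* if it depends on at most $k$ variables.

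**Theorem 4.** *In each of the following cases there are absolute constants $0<\varepsilon_0<\varepsilon_1<1$ for which $(\varepsilon_0,\varepsilon_1)$-tolerant testing requires the stated number of queries.*

- *(a) Unateness, adaptive testers: $\Omega(n)$.*
- *(b) Unateness, non-adaptive testers: $\Omega(n^{3/2}/\log n)$.*
- *(c) $k$-juntas on $n\ge k+4$ variables, even for adaptive testers: $\Omega(k^2)$.*

These imply Theorems 3, 4 and 2 of [LW], respectively, and part (a) removes their logarithmic loss. Much stronger bounds than (b) and (c) are known. Building on [PRW], Chen, De, Li, Nadimpalli and Servedio [CDLNS] proved non-adaptive bounds of $2^{\Omega(n^{1/4})}$ for unateness and $2^{\Omega(\sqrt k)}$ for juntas. Chen and Patel [CP] proved an adaptive junta bound of $k^{\Omega(\log(1/(\varepsilon_1-\varepsilon_0)))}$.

Parts (a) and (b) follow the outline of [LW] and use Talagrand's random DNF [Tal] as in [BB, CWX]. We replace the three-variable gadget of [LW] by a two-variable gadget that can be simulated exactly from partial answers. Part (c) is a small variant of the argument of [CP], included for completeness.

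We use Chebyshev's inequality and Hoeffding's inequality [Hoe]. The latter says that a sum of independent variables $X_t\in[0,\mu_t]$ deviates from its mean by $\delta$ or more with probability at most $2\exp(-2\delta^2/\sum_t\mu_t^2)$.

Adding irrelevant variables does not change the distance to either property. Indeed, an approximating function can be extended trivially, or restricted to the best setting of the new variables. So we may take $n=2m$ in (a) and (b), and $n=k+4$ in (c).

### 4.1 The unateness construction

Write inputs as $(z,y)\in\{0,1\}^m\times\{0,1\}^m$, and let $w=\lceil\sqrt m\rceil$. A *term* is a $w$-subset of $[m]$, and $z$ *satisfies* it if $z$ equals 1 on all its coordinates. Given terms $T_1,\dots,T_N$, *cell $t$* consists of the inputs whose $z$ satisfies $T_t$ and no other term. Its measure $\mu_t$ is at most $2^{-w}$.

**Choosing the cells.** We first find $N\le2^w$ terms with $\sum_t\mu_t=\gamma+o(1)$, for an absolute constant $\gamma>0$.

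Choose $2^w$ independent uniform terms. By Chebyshev's inequality, at least $3/4$ of all $z$ have weight $|z|$ within $\sqrt m$ of $m/2$. Such a $z$ satisfies a random term with probability
$$p=\prod_{s=0}^{w-1}\frac{|z|-s}{m-s}=\Big(\frac12+O(1/w)\Big)^w=\Theta(2^{-w}).$$
It therefore satisfies exactly one term with probability $2^wp(1-p)^{2^w-1}=\Omega(1)$. So some choice of terms has $\sum_t\mu_t\ge\gamma$, for an absolute constant $\gamma>0$.

Deleting a term changes this sum by at most $2^{-w}$, and deleting all terms makes it zero. Delete terms until the sum is within $2^{-w}$ of $\gamma$, and fix the remaining ones.

**The function.** Fix $b$ and let $x$ be uniform. Independently for each $t$, draw a uniform edge $\{(i,\alpha),(j,\beta)\}$ of $G_{x,b}$ and a uniform bit $\eta$, and set
$$h_t(y)=(y_i+\alpha)(y_j+\beta)+\eta \pmod 2 .$$
Let $f(z,y)=h_t(y)$ on cell $t$. Let $f(z,y)=0$ if $z$ satisfies no term, and $f(z,y)=1$ if $z$ satisfies at least two.

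**Its distance to unateness.** For $r\in\{0,1\}^m$, call a function of $y$ *$r$-monotone* if it is non-decreasing in each literal $y_i+r_i$. The function $h_t$ is $r$-monotone exactly when $r_i=\alpha+\eta$ and $r_j=\beta+\eta$. Hence, for fixed $x$,
$$\Pr[h_t\text{ is $r$-monotone}]=\tfrac12\Pr_{i\ne j}\big[(r+x)_i+(r+x)_j=b\big]. \tag{2}$$
If $h_t$ is not $r$-monotone, its distance from the $r$-monotone functions is exactly $1/4$. At least one of its four values must change for each setting of the other variables, and the constant $\eta$ achieves this. It follows that
$$\operatorname{dist}(f,\text{unate})=\frac14\min_r\sum_t\mu_t\,\mathbf 1[h_t\text{ is not $r$-monotone}]. \tag{3}$$
For "$\ge$", note that a unate function is $r$-monotone in $y$ for a single $r$ and every $z$. For "$\le$", replace each offending $h_t$ by its constant $\eta$. The resulting function is $r$-monotone in $y$. It is also non-decreasing in $z$: when raising $z$ changes the set of satisfied terms, either the old set is empty or the new set has at least two terms.

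For $b=0$ and $r=x$, the probability (2) is $1/2$. For $b=1$ and every $r$, it is at most $\frac12\cdot\frac{m^2}{4}\big/\binom m2=\frac14+o(1)$.

We have $\sum_t\mu_t^2\le2^{-w}$. By Hoeffding's inequality and a union bound, all $2^m$ sums in (3) are within $1/m$ of their means given $x$, with probability $1-o(1)$. In that case
$$\operatorname{dist}(f,\text{unate})\le\frac\gamma8+o(1)\ \text{ if } b=0,\qquad \operatorname{dist}(f,\text{unate})\ge\frac{3\gamma}{16}-o(1)\ \text{ if } b=1 .$$
So a $(\gamma/7,\gamma/6)$-tolerant tester has advantage at least $1/3-o(1)$ between $b=0$ and $b=1$. This remains true if we alter $f$ on an $o(1)$ fraction of inputs and permute its variables. Let $q$ be the tester's number of queries.

### 4.2 Proof of (a)

Make $q$ rejection sampling queries $L=V$ in advance. Run the tester, and whenever it enters a new cell $t$, build $h_t$ from the next unused edge. This is an exact simulation by a non-adaptive algorithm of cost $2mq$. Lemma 2 gives $q=\Omega(m)$. $\blacksquare$

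### 4.3 Proof of (b)

Assume $q\le m^{3/2}$ and put $D=\sqrt m\ln m$. Reset $f$ to 0 on inputs of weight above $m+D$. By Chebyshev's inequality these form an $o(1)$ fraction of all inputs, and we may now discard queries to them. Then permute all $2m$ variables uniformly at random. Equivalently, apply one random permutation to the coordinates of the tester's queries.

Two remaining queries at Hamming distance more than $10D$ have at most $m-4D$ common ones. After the permutation, they satisfy a common term with probability at most
$$2^w\Big(\frac{m-4D}{2m}\Big)^w\le e^{-4Dw/m}\le m^{-4}.$$
So with probability at least $1-1/m$, any two queries in the same cell are within distance $10D$. If this fails, our simulator stops without querying.

Otherwise, let $S_t$ be the set of $y$-coordinates that are not constant on the queries in cell $t$. Comparing each query with the first one in its cell gives $\sum_t|S_t|\le10Dq$. For each occupied cell, query $L_t=S_t\times\{0,1\}$, and answer the tester's queries in that cell as follows.

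- If a whole edge is returned, draw $\eta$ and evaluate $h_t$.
- If one vertex $(i,\alpha)$ is returned, ignore $\alpha$ and evaluate $ay_i+a'$, where $a,a'$ are fresh uniform bits.
- If nothing is returned, use a fresh uniform constant.

These answers have exactly the right distribution, even conditioned on $x$, $b$ and the indices $i,j$ of the sampled edge. This is immediate in the first and third cases. In the second case $y_j$ is constant on the cell's queries, so $h_t$ restricts to $ay_i+a'$ with $a=y_j+\beta$ and $a'=a\alpha+\eta$. These two bits are independent and uniform because $\beta$ and $\eta$ are.

The simulation costs at most $20Dq$. Lemma 2 gives $q=\Omega(m^2/D)=\Omega(n^{3/2}/\log n)$. $\blacksquare$

### 4.4 Proof of (c)

We follow [CP], replacing their parity constraint by a hidden shift as in Simon's problem [Sim]. Let $n=k+4$ and let $f_0$ be a uniformly random Boolean function. Choose a uniform 4-set $J\subseteq[n]$, and let $f_1$ be uniformly random subject to $f_1(u)=f_1(u+\mathbf 1_J)$ for all $u$.

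For a 4-set $B$, consider the $2^k$ subcubes whose free coordinates are $B$. Let $d_B(f)$ be the average, over these subcubes, of the fraction of points on which $f$ takes its minority value. Then the distance from $f$ to the $k$-juntas is $\min_Bd_B(f)$.

For even $s$, the expected minority fraction among $s$ fair bits is $\Delta_s=\frac12\big(1-2^{-s}\binom{s}{s/2}\big)$. In particular, $\Delta_{16}>0.401$ and $\Delta_8<0.364$. Each $B$-subcube of $f_0$ carries 16 independent bits. Each $J$-subcube of $f_1$ carries 8 independent bits, each appearing twice. In both cases different subcubes are independent. By Hoeffding's inequality and a union bound over $B$, with probability $1-o(1)$ the function $f_0$ is $0.4$-far from the $k$-juntas and $f_1$ is $0.37$-close to one.

Now answer a tester's $q$ distinct queries with fresh fair bits, independent of $J$. This simulates $f_0$ exactly. It also simulates $f_1$ exactly until two queries differ by $\mathbf 1_J$, which happens with probability at most $\binom q2/\binom{k+4}4$. For a $(0.37,0.4)$-tolerant tester this must be at least $1/3-o(1)$, so $q=\Omega(k^2)$. $\blacksquare$

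## References

- **[BB]** A. Belovs and E. Blais. A polynomial lower bound for testing monotonicity. STOC 2016.
- **[CDLNS]** X. Chen, A. De, Y. Li, S. Nadimpalli and R. A. Servedio. Mildly exponential lower bounds on tolerant testers for monotonicity, unateness, and juntas. SODA 2024. arXiv:2309.12513.
- **[CP]** X. Chen and S. Patel. New lower bounds for adaptive tolerant junta testing. FOCS 2023. arXiv:2304.10647.
- **[CWX]** X. Chen, E. Waingarten and J. Xie. Beyond Talagrand functions: new lower bounds for testing monotonicity and unateness. STOC 2017. arXiv:1702.06997.
- **[Fei]** Y. Fei. Testing properties of edge distributions. arXiv:2603.22702, 2026.
- **[GR02]** O. Goldreich and D. Ron. Property testing in bounded degree graphs. *Algorithmica* 32, 2002.
- **[GR16]** O. Goldreich and D. Ron. On sample-based testers. *ACM Transactions on Computation Theory* 8, 2016.
- **[Hoe]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.
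- **[LW]** A. Levi and E. Waingarten. Lower bounds for tolerant junta and unateness testing via rejection sampling of graphs. ITCS 2019. Numbering follows arXiv:1805.01074.
- **[PRW]** R. K. S. Pallavoor, S. Raskhodnikova and E. Waingarten. Approximating the distance to monotonicity of Boolean functions. SODA 2020. arXiv:1911.06924.
- **[Sim]** D. R. Simon. On the power of quantum computation. *SIAM Journal on Computing* 26, 1997.
- **[Tal]** M. Talagrand. How much are increasing sets positively correlated? *Combinatorica* 16, 1996.
- **[Yos]** Y. Yoshida. Tolerant testing for bipartiteness and unique games. arXiv:2605.17760, 2026.
- **[Zas]** T. Zaslavsky. Signed graphs. *Discrete Applied Mathematics* 4, 1982.
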